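\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}

\newcommand\mbC{\mathbb{C}}
\newcommand\h{\mathcal{H}}
\newcommand\ket[1]{| #1 \rangle}
\newcommand\bra[1]{\langle #1 |}
\newcommand\qip[2]{\langle #1 | #2 \rangle}
\newcommand\proj[1]{\ket{#1}\bra{#1}}
\newcommand\alice{\textsf{Alice}\xspace}
\newcommand\bob{\textsf{Bob}\xspace}
\newcommand\Q{\mathsf{Q}}
\newcommand\F{\mathsf{F}}
\newcommand\qcomm{\mathsf{QComm}}
\newcommand\rank{\mathtt{rank}}
\newcommand\prank{\mathtt{rank}_{\mathtt{psd}}}
\newcommand\tr{\mathtt{tr}}

\title{\bf Short proofs for the correlation complexity of bipartite states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the three theorems of Jain, Shi, Wei and Zhang on the
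size of the shared state needed to generate a bipartite state by local
operations. For pure states, the characterization by approximate rank follows
from averaging and Pythagoras' theorem, without the Schmidt decomposition or
the theorems of Eckart--Young and Uhlmann. For classical distributions, the
characterization by psd-rank takes one identity in each direction: once the
local inner products are chosen suitably, a psd factorization is already a
protocol. The same choice gives the characterization for general states.
\end{abstract}

\section{Introduction}

Zhang \cite{Zha12} considered the following task. \alice and \bob each hold part
of a \emph{seed} state $\sigma$. Each applies a quantum channel to that part,
and the joint output must equal a given state $\rho$ on $\h_A\otimes\h_B$. The
seed may be mixed, and its two parts may have different numbers $s$ and $t$ of
qubits. Its \emph{size} is $(s+t)/2$, and the \emph{quantum correlation
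complexity} $\Q(\rho)$ is the least size that suffices. When an error is allowed,
the following two quantities arise, where $\F$ denotes fidelity.

\begin{Def}[\cite{JSWZ}]
$\Q_\epsilon(\rho)$ is the least value of $\Q(\rho')$ over states $\rho'$ on
$\h_A\otimes\h_B$ with $\F(\rho,\rho')\geq 1-\epsilon$. Restricting $\rho'$ to be
pure gives $\Q^{pure}_\epsilon(\rho)$.
\end{Def}

Ambainis, Schulman, Ta-Shma, Vazirani and Wigderson \cite{ASTS+03} gave bounds
for pure targets, and Zhang \cite{Zha12} gave bounds for classical ones. Jain,
Shi, Wei and Zhang \cite{JSWZ} then found exact formulas for pure, classical and
general targets. They derive all three from a lemma expressing $\Q(\rho)$ through
the Schmidt ranks of purifications of $\rho$. That lemma uses the unitary
equivalence of purifications and the unitary simulation of channels.

\subsection*{Our results}

We prove the three theorems of \cite{JSWZ} at full strength, directly from the
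definition of $\Q$. The statements are theirs, and our contribution is to simplify
the proofs. The first concerns the approximate rank
\[
\rank_\delta(A)=\min\{\rank(B) ~|~ \|A-B\|_2^2\leq\delta\},
\]
where $\|\cdot\|_2$ is the Frobenius norm.

\begin{Thm}[\cite{JSWZ}]\label{res:pure}
For every unit vector $\ket\psi=\sum_{x,y}A(x,y)\ket x\otimes\ket y$ and every
$0<\epsilon<1$,\footnote{The condition $\epsilon<1$ is implicit in \cite{JSWZ}. For
$\epsilon\geq1$ every state is an admissible approximation and both complexities
are $0$, while the formula at $\epsilon=1$ would read $\log_2 0$.}
\[
\Q_\epsilon(\proj\psi)=\Q^{pure}_\epsilon(\proj\psi)
=\lceil\log_2\rank_{2\epsilon-\epsilon^2}(A)\rceil .
\]
\end{Thm}

Besides the purification lemma, the original proof uses the Eckart--Young
theorem, a formula for the approximate Schmidt rank, a monotonicity lemma for
tensor products, and Uhlmann's theorem. We need none of them. A protocol outputs
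a mixture of low-rank vectors, one of which is at least as good as the mixture,
and Pythagoras' theorem converts its fidelity into a distance. The best low-rank
approximation never has to be identified. The averaging step is familiar from
the study of Schmidt numbers \cite{TH00}; see also \cite{VJN00,WLZ25}, where
closely related optimal fidelities are computed from Schmidt coefficients. The
same step shows that $\Q_\epsilon=\Q_\epsilon^{pure}$ for pure targets with any
number of parties, which sharpens a bound in \cite{JWYZ}.

\medskip
The second theorem concerns the \emph{psd-rank} \cite{FMP+12,GPT13}. For a
nonnegative matrix $P$, $\prank(P)$ is the least $r$ for which one can write
$P(x,y)=\tr(C_xD_y)$ with positive semi-definite (psd) matrices
$C_x,D_y\in\mbC^{r\times r}$.

\begin{Thm}[\cite{JSWZ}]\label{res:distribution}
If $P$ is a probability distribution and
$\rho=\sum_{x,y}P(x,y)\proj x\otimes\proj y$, then
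\[
\Q(\rho)=\lceil\log_2\prank(P)\rceil .
\]
\end{Thm}

The simplest earlier proof that we know is in the survey of Fawzi, Gouveia,
Parrilo, Robinson and Thomas \cite[Section~3]{FGPRT}, which works over the reals.
For the upper bound they reduce to the case where $\sum_xC_x$ and $\sum_yD_y$ are
invertible, conjugate the factors by the inverse square roots of these sums, and
build a seed that undoes the conjugation. A one-sided version of this
normalization appears in \cite{LWW}. Their lower bound decomposes a pure seed into
product vectors, and the mixed case is left to the reader.

We leave the factors unchanged and declare their sums to be the inner products
of the two local spaces. The seed is then $\sum_i\ket i\otimes\ket i$, and the
measurements are the factors themselves. No square root, inverse or matrix
decomposition is used. Making a Hilbert space from a positive form is the standard
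device of the Gelfand--Naimark--Segal construction. In orthonormal bases the
protocol becomes that of \cite{FGPRT}; the saving is that one never needs to pass
to such bases. The lower bound is the observation of \cite{FMP+12} that states and
measurement operators form a psd factorization, applied to the conditional states
familiar from quantum steering. It handles mixed and unbalanced seeds at no
extra cost.

\medskip
The same choice of inner products proves the third theorem.

\begin{Thm}[\cite{JSWZ}]\label{res:general}
For a state $\rho$ on $\h_A\otimes\h_B$, let $r$ be the least number for which
\begin{equation}\label{eq:general}
\rho=\sum_{x,x',y,y'}\ket x\bra{x'}\otimes\ket y\bra{y'}\cdot
\tr\Big((A_{x'}^\dag A_x)^T(B_{y'}^\dag B_y)\Big)
\end{equation}
holds for some matrices $A_x$, $B_y$ with $r$ columns. Then
$\Q(\rho)=\lceil\log_2r\rceil$.
\end{Thm}

Section~\ref{sec:pre} fixes notation and proves two short lemmas.
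Theorem~\ref{res:pure} uses only the first, and is proved in
Section~\ref{sec:pure}. Section~\ref{sec:general} proves
Theorem~\ref{res:distribution}, which uses only part (a) of the second lemma, and
Theorem~\ref{res:general}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Matrix theory}

All spaces are complex and finite-dimensional, and $\ket x$, $\ket y$ range over the
computational bases of $\h_A$, $\h_B$. We identify a vector
$\sum_{x,y}M(x,y)\ket x\otimes\ket y$ with the matrix $M$. Its norm is then
$\|M\|_2$, and its \emph{rank} is the least number of product vectors that sum to
it. For a unit vector $\psi$ and a nonzero vector $v$, Pythagoras' theorem gives
\begin{equation}\label{eq:pyth}
\min_{c\in\mbC}\|\psi-cv\|^2=1-\frac{|\qip v\psi|^2}{\|v\|^2}.
\end{equation}

\subsection*{Quantum computing}

We use only the standard definitions \cite{NC00}. A \emph{state} is a psd operator
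of trace one. A \emph{channel} is a map $X\mapsto\sum_aE_aXE_a^\dag$ whose
\emph{Kraus operators} $E_a$ satisfy $\sum_aE_a^\dag E_a=I$. A \emph{measurement} is
a family of psd operators $M_x$ with sum $I$, and on a state $\sigma$ it returns $x$
with probability $\tr(M_x\sigma)$. Measuring and writing down the outcome is a
channel, and a channel followed by a measurement is again a measurement. The
fidelity with a pure state is $\F(\proj\psi,\rho)=\sqrt{\bra\psi\rho\ket\psi}$.

A Hilbert space of dimension at most $r$ embeds in $\lceil\log_2r\rceil$ qubits, and
a channel defined on a subspace extends to the whole space. Hence a seed whose two
parts have dimension at most $r$ costs at most $\lceil\log_2r\rceil$.

\begin{Def}
An \emph{expansion of length $r$} of a state $\rho$ consists of finitely many linear
maps $K_a:\mbC^r\to\h_A$ and $L_b:\mbC^r\to\h_B$ such that
\begin{equation}\label{eq:exp}
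\rho=\sum_{a,b}\proj{v_{ab}},\qquad
\ket{v_{ab}}=\sum_{i=1}^rK_a\ket i\otimes L_b\ket i .
\end{equation}
\end{Def}

The first lemma just writes out the output of a protocol.

\begin{Lem}\label{lem:output}
Every state $\rho$ has an expansion of some length $r$ with
$\lceil\log_2r\rceil\leq\Q(\rho)$.
\end{Lem}
\begin{proof}
Take an optimal protocol, with seed $\sigma$ and Kraus operators $E_a$ for \alice and
$F_b$ for \bob. By symmetry, assume that \alice holds $s\leq\Q(\rho)$ qubits, and
put $r=2^s$. Write $\sigma=\sum_l\proj{\theta_l}$ and
$\ket{\theta_l}=\sum_{i=1}^r\ket i\otimes S_l\ket i$, for suitable linear maps $S_l$.
The output is the sum of $\proj v$ over the vectors
\[
\ket v=(E_a\otimes F_b)\ket{\theta_l}=\sum_{i=1}^rE_a\ket i\otimes F_bS_l\ket i .
\]
So we may take $K_a=E_a$ and $L_{(b,l)}=F_bS_l$.
\end{proof}

The second lemma says that normalization conditions can be met by choosing the
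inner product. For a psd matrix $G\in\mbC^{r\times r}$, let $\h_G$ be the space
$\mbC^r/\ker G$ with inner product $(u,v)\mapsto u^\dag Gv$. This is a Hilbert
space of dimension at most $r$. Let $\ket{i_G}\in\h_G$ be the class of the $i$-th
standard basis vector. These vectors need not be orthonormal.

\begin{Lem}\label{lem:inner}
\begin{enumerate}
\item[(a)] If $G=\sum_xC_x$ with each $C_x$ psd, then there is a measurement
$\{M_x\}$ on $\h_G$ with $\bra{i_G}M_x\ket{j_G}=C_x(i,j)$.
\item[(b)] If $G=\sum_aK_a^\dag K_a$ with $K_a:\mbC^r\to\h$, then there is a channel
from $\h_G$ to $\h$ whose Kraus operators satisfy $E_a\ket{i_G}=K_a\ket i$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) If $Gu=0$, then the nonnegative numbers $u^\dag C_xu$ sum to zero, so $C_xu=0$
for all $x$. Thus $u^\dag C_xv$ is a well-defined psd form on $\h_G$. Let $M_x$ be the
operator representing it. The forms add up to the inner product, so $\sum_xM_x=I$.

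(b) We have $\sum_a\|K_au\|^2=u^\dag Gu$. So each $K_a$ vanishes on $\ker G$ and
induces a map $E_a$ on $\h_G$, and the same identity says that
$\sum_aE_a^\dag E_a=I$.
\end{proof}

\section{Correlation complexity of a pure state with error}\label{sec:pure}

\begin{proof}[Proof of Theorem~\ref{res:pure}]
Put $\delta=2\epsilon-\epsilon^2$ and $k=\rank_\delta(A)$. The condition
$\F(\proj\psi,\rho)\geq1-\epsilon$ reads $\bra\psi\rho\ket\psi\geq1-\delta$. Since
$\Q_\epsilon\leq\Q^{pure}_\epsilon$ by definition, two inequalities remain.

We first show $\Q^{pure}_\epsilon(\proj\psi)\leq\lceil\log_2k\rceil$. Take $v$ of rank
$k$ with $\|\psi-v\|^2\leq\delta$. It is nonzero because $\delta<1$. By
\eqref{eq:pyth}, the unit vector $\phi=v/\|v\|$ satisfies
$|\qip\phi\psi|^2\geq1-\delta$. As a sum of $k$ product vectors, $\phi$ lies in the
tensor product of two local subspaces of dimension at most $k$. So it serves as
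its own seed, and $\Q(\proj\phi)\leq\lceil\log_2k\rceil$.

Next we show $\Q_\epsilon(\proj\psi)\geq\lceil\log_2k\rceil$. Let $\rho$ be any state
with $\bra\psi\rho\ket\psi\geq1-\delta$, and expand it as in Lemma~\ref{lem:output}.
Since $\sum_{a,b}\|v_{ab}\|^2=\tr\,\rho=1$,
\[
\sum_{a,b}|\qip{v_{ab}}\psi|^2=\bra\psi\rho\ket\psi\geq(1-\delta)\sum_{a,b}\|v_{ab}\|^2 .
\]
Hence some nonzero $v=v_{ab}$ has $|\qip v\psi|^2\geq(1-\delta)\|v\|^2$. By
\eqref{eq:pyth}, $\|\psi-cv\|^2\leq\delta$ for some $c\in\mbC$. The vector $cv$ has
rank at most $r$, so $k\leq r$ and $\lceil\log_2k\rceil\leq\Q(\rho)$.
\end{proof}

\paragraph{Remark.} For $m$ parties, with size defined as the total number of
qubits, Jain, Wei, Yao and Zhang \cite{JWYZ} prove
$\frac m{2m-2}\Q^{pure}_{m\epsilon}\leq\Q_\epsilon\leq\Q^{pure}_\epsilon$ for pure
targets. In fact $\Q_\epsilon=\Q_\epsilon^{pure}$. Suppose that party $j$ holds $n_j$
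qubits of a seed $\sum_l\proj{\theta_l}$. The output is the sum of $\proj v$ over the
vectors $\ket v=(E^{(1)}\otimes\cdots\otimes E^{(m)})\ket{\theta_l}$, where $E^{(j)}$
ranges over the Kraus operators of party $j$. By the averaging above, some nonzero
$v$, once normalized, has fidelity with the target at least that of the output.
This vector lies in the tensor product of the ranges of the $E^{(j)}$, which have
dimensions at most $2^{n_j}$. So it is its own seed, with no more qubits than
before.

\section{Correlation complexity of classical and general states}\label{sec:general}

We begin with classical states, where each direction is a single identity.

\begin{proof}[Proof of Theorem~\ref{res:distribution}]
We first show $\Q(\rho)\leq\lceil\log_2\prank(P)\rceil$. Let $P(x,y)=\tr(C_xD_y)$ with
psd matrices of size $r=\prank(P)$. Put $G=\sum_xC_x$ and $H=\sum_yD_y^T$, and let
$\{M_x\}$ and $\{N_y\}$ be the measurements on $\h_G$ and $\h_H$ given by
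Lemma~\ref{lem:inner}(a). For $\ket\Omega=\sum_{i=1}^r\ket{i_G}\otimes\ket{i_H}$,
\[
\bra\Omega M_x\otimes N_y\ket\Omega=\sum_{i,j}C_x(i,j)D_y(j,i)=P(x,y).
\]
Summing over $x$ and $y$ shows that $\Omega$ is a unit vector. It is therefore a seed
for $\rho$, and both its parts have dimension at most $r$.

Next we show $\Q(\rho)\geq\lceil\log_2\prank(P)\rceil$. Take an optimal protocol with
seed $\sigma$, and assume by symmetry that \alice holds $s\leq\Q(\rho)$ qubits.
Reading the outputs in the computational bases turns the two channels into
measurements $\{M_x\}$ and $\{N_y\}$. With $\tr_B$ the partial trace over \bob's part,
\[
P(x,y)=\tr\big((M_x\otimes N_y)\sigma\big)=\tr(M_xD_y),
\qquad\text{where } D_y=\tr_B\big((I\otimes N_y)\sigma\big).
\]
Each $D_y$ is psd, because
$\bra uD_y\ket u=\tr\big((\proj u\otimes N_y)\sigma\big)\geq0$ for all $u$. Both $M_x$
and $D_y$ act on \alice's qubits, so $\prank(P)\leq2^s$.
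\end{proof}

For general states, channels take the place of measurements.

\begin{proof}[Proof of Theorem~\ref{res:general}]
Equation \eqref{eq:general} is \eqref{eq:exp} written entry by entry. Indeed, match
the two kinds of data by $A_x(a,i)=K_a(x,i)$ and $B_y(b,i)=L_b(y,i)$. The coefficient
of $\ket x\bra{x'}\otimes\ket y\bra{y'}$ in $\sum_{a,b}\proj{v_{ab}}$ is then
\[
\sum_{i,j}\Big(\sum_a\overline{A_{x'}(a,j)}A_x(a,i)\Big)
\Big(\sum_b\overline{B_{y'}(b,j)}B_y(b,i)\Big)
=\tr\Big((A_{x'}^\dag A_x)^T(B_{y'}^\dag B_y)\Big).
\]
So $r$ is the least length of an expansion of $\rho$, and Lemma~\ref{lem:output}
gives $\lceil\log_2r\rceil\leq\Q(\rho)$.

Conversely, take an expansion of length $r$. Put $G=\sum_aK_a^\dag K_a$ and
$H=\sum_bL_b^\dag L_b$, and let $E_a$ and $F_b$ be the Kraus operators given by
Lemma~\ref{lem:inner}(b). For $\ket\Omega=\sum_{i=1}^r\ket{i_G}\otimes\ket{i_H}$ we
have $(E_a\otimes F_b)\ket\Omega=\ket{v_{ab}}$, so the two channels map $\proj\Omega$
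to $\rho$. Channels preserve trace, so $\Omega$ is a unit vector. Hence
$\Q(\rho)\leq\lceil\log_2r\rceil$.
\end{proof}

Finally, let $\qcomm(\rho)$ be the least number of qubits that \alice and \bob must
exchange to produce $\rho$ from a product state. The following equality, attributed
to Nayak in \cite{Zha12} and proved in \cite{JSWZ}, carries all three theorems over
to communication complexity. We include the usual doubling argument, phrased in
terms of expansions.

\begin{Cor}
$\qcomm(\rho)=\Q(\rho)$ for every bipartite state $\rho$.
\end{Cor}
\begin{proof}
One party can prepare an optimal seed and send its smaller part to the other, so
$\qcomm(\rho)\leq\Q(\rho)$.

For the converse, we follow an expansion of the joint state through a protocol. A
product state has an expansion of length $1$. If \alice applies a channel with Kraus
operators $E_c$, the family $\{K_a\}$ becomes $\{E_cK_a\}$ and the length is
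unchanged. If she sends her last qubit, write
$K_a\ket i=\sum_{z\in\{0,1\}}K'_a\ket{i,z}\otimes\ket z$ and put
$L'_b\ket{i,z}=\ket z\otimes L_b\ket i$. This gives an expansion of twice the length.
The same holds for \bob. So $\rho$ has an expansion of length $2^{\qcomm(\rho)}$, and
the proof of Theorem~\ref{res:general} gives $\Q(\rho)\leq\qcomm(\rho)$.
\end{proof}

\end{document}
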